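\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The order of the functional calculus]
{The order of the functional calculus for non-commuting operators with real spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

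\begin{abstract}
We study how many derivatives are needed in the Andersson--Sj\"ostrand calculus for operators with $\|(z-P_j)^{-1}\|\le C_j|\Im z|^{-N_j}$. On a Hilbert space, when $N_j=1$, the answer depends on the constants, through $\gamma_j=(1-C_j^{-2})^{1/2}$. We find the optimal Besov conditions for vector-valued functions of arbitrary tuples and for scalar functions of commuting tuples. For scalar functions of non-commuting $m$-tuples the order is exactly $(m-1+\gamma_1+\gamma_m)/2$ if the $C_j$ are close to $1$, and it is $\sum\gamma_j+O(\sum C_j^{-4})$ in general.
\end{abstract}

\maketitle

\section{Introduction}

When $f(P)$ is defined as an integral of resolvents, growth of the resolvent near the spectrum has to be compensated by regularity of $f$. For an operator with real spectrum the usual formula is that of Dynkin \cite{D} and Helffer--Sj\"ostrand \cite{HS},
\begin{equation}
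f(P)=-\frac1\pi\int\partial_{\bar z}\tilde f(z)\,(z-P)^{-1}L(dz),
\end{equation}
where $\tilde f$ is an almost holomorphic extension of $f\in C_0^\infty(\R)$ and $L(dz)$ is the Lebesgue measure. Andersson and Sj\"ostrand \cite{AS} showed that, with a suitable extension, the iterated formula
\begin{equation}\label{def}
f(P_1,\dots,P_m)=\Big(-\frac1\pi\Big)^m\int
\partial_{\bar z_1}\cdots\partial_{\bar z_m}\tilde f\;
(z_1-P_1)^{-1}\cdots(z_m-P_m)^{-1}L(dz)
\end{equation}
defines a calculus for non-commuting operators on a Banach space $\B$, provided that the spectra are real and the resolvents have temperate growth. Their basic estimate bounds \eqref{def} by finitely many derivatives of $f$, the number of derivatives being left unspecified. It holds for scalar $f$ and also for $\B$-valued $f$, which is the form used when the calculus is built one operator at a time. The commutative theory was developed further in \cite{ASS}.

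Suppose that $\|(z-P)^{-1}\|\le C|\Im z|^{-N}$. On a Banach space Dynkin's method leads to the Besov space $B^N_{1,1}$; see Vitse \cite{V} for related holomorphic estimates. The value of $C$ plays no role there. On a Hilbert space with $N=1$ it does. If $C=1$ then $P$ is selfadjoint and no derivatives are needed, while the examples of Spijker--Tracogna--Welfert \cite{STW} and Eisner--Zwart \cite{EZ} exhibit almost linear growth of powers and semigroups when $C$ is large. For fixed $C$ the gain of a small power is suggested by the theorems of McCarthy--Schwartz \cite{MS}, Gurarii--Gurarii \cite{GG} and James \cite{J} on conditional bases. Arnold \cite{Ar} has recently proved such a gain for semigroups, using the resolvent estimate in one half-plane only: the growth is at most $t^{1-\epsilon}$, with $\epsilon=\frac12\log_2(1+(2eC)^{-2})$. Another proof of a power gain is given in \cite{CLR}. For several non-commuting selfadjoint operators there is the theory of multiple operator integrals, see \cite{ANP}, but it rests on spectral measures, which our operators need not have.

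In this paper we look for the sharp form of the estimate in \cite{AS}. Let $P_1,\dots,P_m$ act on a Hilbert space and satisfy first order resolvent estimates with constants $C_j$, and put
$$\gamma_j=\sqrt{1-C_j^{-2}}.$$
We prove that the number of derivatives required by the vector-valued calculus is exactly $\sum(1+\gamma_j)/2$. For scalar functions of commuting operators it is exactly $\sum\gamma_j$. In both cases we obtain the endpoint Besov estimates. For scalar functions of non-commuting operators the number is exactly
$$\tfrac12(m-1+\gamma_1+\gamma_m)$$
as long as the $C_j$ stay below an absolute constant $C_0>1$. In this range, therefore, only the constants of the two outer operators matter. For larger constants we do not find the exact value in the scalar non-commuting case, but we show that it exceeds $\sum\gamma_j$ by at most $\frac12\sum C_j^{-4}$. In all these statements an additional operator with $N>1$ costs exactly $N$ derivatives.

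The exponent $\gamma_j$ comes from a second variation at a conformal barycenter. This device goes back to Hersch \cite{He}, and we have taken it from the proof by Frank and Lieb \cite{FL} of the sharp Hardy--Littlewood--Sobolev inequality. For constants below $C_0$ we also need the non-commutative John--Nirenberg theorem of Junge and Musat \cite{JM}. The lower bounds use Fourier multipliers on spaces with power weights, as in \cite{STW,EZ}.

The paper is organized as follows.

In Section \ref{calc} we fix the hypotheses and state the results, and in Section \ref{discrete} we reduce the upper bounds to estimates for finite sums.

In Section \ref{var} we prove the variational lemma. It is applied in Section \ref{orth}, first to vectors and then to Hilbert--Schmidt operators.

In Section \ref{small} the Hilbert--Schmidt estimate is improved for constants close to one, and in Section \ref{noncomm} we treat scalar functions of non-commuting operators.

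Section \ref{examples} contains the examples that give the lower bounds.

\section{The calculus}\label{calc}

Let $P=(P_1,\dots,P_m)$ be closed densely defined operators on a complex Banach space $\B$, with real spectra and resolvents of locally temperate growth. We fix bounded open intervals $I_j$ and numbers $N_j\ge1$, $C_j>1$, and we always assume that for some $\eta>0$,
\begin{equation}\label{H}
\|(z-P_j)^{-1}\|\le C_j|\Im z|^{-N_j},\qquad \Re z\in I_j,\quad 0<|\Im z|<\eta .
\end{equation}
The operators are said to commute if their resolvents do.

We use the following standard properties of \eqref{def}, cf.\ \cite[Sections 3--5]{AS}. The map $f\mapsto f(P)$ is continuous on $C_0^\infty(\R^m)$ and on $C_0^\infty(\R^m,\B)$. It takes $f_1\otimes\dots\otimes f_m$ to $f_1(P_1)\cdots f_m(P_m)$, and $fu$, with $f$ scalar and $u\in\B$, to $f(P)u$. For one operator it is multiplicative and takes $f(x)/(z-x)$ to $(z-P)^{-1}f(P)$. On a Hilbert space $P_j^*$ also satisfies \eqref{H}, and $f(P_j)^*=\bar f(P_j^*)$.

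\begin{df}
The \emph{order} of the scalar or vector-valued calculus of $P$ is the infimum of all $s>0$ such that $\|f(P)\|\le K\|f\|_{C^s}$. Here $C^s$ is the H\"older class, $f$ is smooth and supported in an arbitrary compact subset of $I_1\times\dots\times I_m$, and $K$ may depend on this subset.
\end{df}

For finer statements we use Besov norms with dominating mixed smoothness. Let $\theta\in C_0^\infty(]-1,1[)$ be equal to $1$ near $0$, let $D=-i\,d/dt$, and put $\Delta_0=\theta(D)$, $\Delta_\nu=\theta(2^{-\nu}D)-\theta(2^{1-\nu}D)$. For $s=(s_1,\dots,s_m)$ we consider the estimate
\begin{equation}\label{besov}
\|f(P)\|\le K\|f\|_{s,p},\qquad
\|f\|_{s,p}=\sum_{\nu\in\N^m}2^{s\cdot\nu}
\|(\Delta_{\nu_1}\otimes\dots\otimes\Delta_{\nu_m})f\|_{L^p},
\end{equation}
with the same convention about supports. Put
$$
\gamma_j=\sqrt{1-C_j^{-2}},\quad \beta_j=\frac{1+\gamma_j}2\quad\text{if }N_j=1,
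\qquad \gamma_j=\beta_j=N_j\quad\text{if }N_j>1 .
$$

\begin{thm}\label{thmA}
Consider one of the following three cases:
\begin{itemize}
\item[(a)] arbitrary tuples on Banach spaces, $f$ scalar or vector-valued, and $\kappa_j=N_j$;
\item[(b)] arbitrary tuples on Hilbert spaces, $f$ vector-valued, and $\kappa_j=\beta_j$;
\item[(c)] commuting tuples on Hilbert spaces, $f$ scalar, and $\kappa_j=\gamma_j$.
\end{itemize}
Let $1\le p\le\infty$ and $s_j>0$. Then \eqref{besov} holds for every such tuple satisfying \eqref{H} if and only if
$$s_j\ge\max(\kappa_j,1/p),\qquad j=1,\dots,m.$$
The supremum of the orders is $\kappa_1+\dots+\kappa_m$.
\end{thm}

The sufficiency in (a) is essentially Dynkin's estimate iterated, and this case is included for comparison. By (c), a single Hilbert space operator with $N=1$ has a calculus on the compactly supported functions in $B^{\gamma}_{1/\gamma,1}$, and the exponent $\gamma$ is optimal for every $C>1$.

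Let $\omega$ be the supremum of the orders of the scalar calculus over all Hilbert space tuples satisfying \eqref{H}, commuting or not. If all $N_j>1$, then $\omega=\sum N_j$ by (a) and (c). The remaining cases are covered by the next theorem.

\begin{thm}\label{thmB}
There is an absolute constant $C_0>1$ with the following property. Let $N_1=\dots=N_m=1$, and put $\sigma_j=1/2$ if $C_j\le C_0$ and $\sigma_j=(1+\gamma_j^2)/2$ otherwise. Then
\begin{equation}\label{twosided}
\frac12\sum_{j=1}^{m-1}\max(1,\gamma_j+\gamma_{j+1})
\;\le\;\omega-\frac{\gamma_1+\gamma_m}2\;\le\;
\frac12\sum_{j=1}^{m-1}(\sigma_j+\sigma_{j+1}).
\end{equation}
In particular,
$$\omega=\tfrac12(m-1+\gamma_1+\gamma_m)\qquad\text{if all }C_j\le C_0.$$
If further operators with exponents $N>1$ are inserted anywhere in the tuple, \eqref{twosided} remains true with the sum of these exponents added to both bounds.
\end{thm}

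\begin{remark}
Since $\sigma_j-\gamma_j\le(1-\gamma_j)^2/2\le C_j^{-4}/2$, the theorem gives
$$\sum\gamma_j\le\omega\le\sum\gamma_j+\tfrac12\sum C_j^{-4}$$
for all values of the constants when $N_1=\dots=N_m=1$. It also shows that the commutative formula $\omega=\sum\gamma_j$ is false as soon as $\gamma_j+\gamma_{j+1}<1$ for some $j$. When $m\ge2$ and some $C_j>C_0$, we do not claim that either bound in \eqref{twosided} is attained.
\end{remark}

\section{Reduction to a discrete problem}\label{discrete}

Consider one of the operators and drop the index $j$. Let $J\subset I$ be a compact interval, and let $\Psi$ be a bounded subset of $C_0^\infty(\R)$, with supports in $[-r,r]$, $r\ge1$. For large $n$ put $Q=nP$ and $\Lambda=\Z\cap nJ$. A \emph{packet} at scale $n$ is a family
$$E_k=\psi_k(Q-k),\qquad k\in\Lambda,\quad\psi_k\in\Psi.$$
The sign $\lesssim$ allows constants that depend on $J$, $\Psi$ and the data in \eqref{H}, but not on $n$ or on the choice of the $\psi_k$. By splitting a packet into a bounded number of parts, we may take $J$ as short as we wish.

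Fix $\tilde\psi\in C_0^\infty(]-2r,2r[)$ equal to $1$ on $[-r,r]$. Then $\tilde E_k=\tilde\psi(Q-k)$ is a packet with $\tilde E_kE_k=E_k\tilde E_k=E_k$. On a Hilbert space, $E_k^*$ is a packet for $P^*$. The resolvent of $Q-k$ is bounded by $Cn^{N-1}|\Im z|^{-N}$ on a fixed neighborhood of $[-r,r]$, so there is $\ell=\ell(N)$ such that
\begin{equation}\label{single}
\|\psi(Q-k)\|\lesssim n^{N-1}\|\psi\|_{C^\ell}
\end{equation}
for all smooth $\psi$ supported in $[-r,r]$.

\begin{lma}\label{reduction}
Suppose that for all packets $E^j$ of $P_j$ at scales $n_j$, and all scalar (or vector) coefficients $c_k$,
\begin{equation}\label{disc}
\Big\|\sum_kE^1_{k_1}\cdots E^m_{k_m}c_k\Big\|\lesssim\prod_jn_j^{s_j-1/p}\,\|c\|_{\ell^p}.
\end{equation}
Then \eqref{besov} holds for scalar (or vector-valued) $f$. If the left hand side is $\lesssim n^\kappa\|c\|_{\ell^\infty}$ when all $n_j=n$, where $\kappa\ge0$, then the order is at most $\kappa$.
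\end{lma}

\begin{proof}
Choose $\chi=\chi_1\otimes\dots\otimes\chi_m$ equal to $1$ on the given compact set, with $\chi_j$ supported in the interior of a compact interval $J_j\subset I_j$. Choose $\psi\in C_0^\infty(]-1,1[)$ with $\sum_{k\in\Z}\psi(t-k)=1$. Let $g$ be a Schwartz function whose Fourier transform is supported in $\prod[-n_j,n_j]$. Taylor expansion at the points $k/n=(k_j/n_j)_j$ gives
$$
\chi g=\sum_{\alpha\in\N^m}\frac1{\alpha!}\sum_kc_{\alpha,k}
\prod_j\chi_j(x_j)(n_jx_j-k_j)^{\alpha_j}\psi(n_jx_j-k_j)
$$
in $C_0^\infty$, where $c_{\alpha,k}=n^{-\alpha}\partial^\alpha g(k/n)$. The functions $\chi_j((t+k_j)/n_j)t^{\alpha_j}\psi(t)$ form a bounded subset of $C_0^\infty(\R)$, as $\alpha_j$, $k_j$ and $n_j$ vary.

The function $g(\cdot/n)$ is reproduced by convolution with a fixed $\varphi$ such that $\hat\varphi\in C_0^\infty(]-2,2[^m)$, and $|\partial^\alpha\varphi(x)|\lesssim2^{|\alpha|}\langle x\rangle^{-m-1}$. Hence $\|c_\alpha\|_{\ell^p}\lesssim2^{|\alpha|}\prod n_j^{1/p}\|g\|_{L^p}$. Summing \eqref{disc} over $\alpha$ we get
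$$\|(\chi g)(P)\|\lesssim\prod n_j^{s_j}\,\|g\|_{L^p}.$$
Apply this to the dyadic pieces of $f$, with $n_j=n_02^{\nu_j}$ and $n_0$ large. Since $f=\chi f$, this proves \eqref{besov}. For the last statement use instead the isotropic dyadic decomposition $f=\sum g_\nu$, for which $\|g_\nu\|_{L^\infty}\lesssim2^{-s\nu}\|f\|_{C^s}$.
\end{proof}

By \eqref{single} and H\"older's inequality, on any Banach space,
\begin{equation}\label{banach}
\Big\|\sum E_ku_k\Big\|\lesssim n^{N-1/p}\|(u_k)\|_{\ell^p}.
\end{equation}
Iteration gives \eqref{disc} with $s_j=N_j$, and so the upper bounds in Theorem \ref{thmA}(a).

\section{A variational lemma}\label{var}

For non-real $z$ let
$$b_z(x)=\frac{x-\bar z}{x-z}.$$
On the real axis $|b_z|=1$ and $b_{\bar z}=\bar b_z=1/b_z$. For a finite set $\Lambda\subset\Z$ put
$$\Omega=\{z;\ \Re z\in\conv\Lambda,\ 0<|\Im z|\le\diam\Lambda\}.$$

\begin{lma}\label{varlemma}
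Let $1<q<2$, let $x_k$, $k\in\Lambda$, be vectors of norm at most $1$ in a complex Hilbert space, and write $x(c)=\sum c_kx_k$. Assume that
\begin{equation}\label{varhyp}
\frac{\|x(b_z\rho)\|^2}{\|x(\rho)\|^2}\ge q-1-K(1+|\Im z|)^{-1/q}
\Big(\frac{\|\rho\|_{\ell^q}}{\|x(\rho)\|}\Big)^{1/2}
\end{equation}
for all $z\in\Omega$ and all $\rho\ge0$ with $\|x(\rho)\|\ge\|\rho\|_{\ell^q}>0$. Then $\|x(\rho)\|\le K'\|\rho\|_{\ell^q}$ for all $\rho\ge0$, where $K'$ depends only on $q$ and $K$.
\end{lma}

\begin{proof}
Let $\phi(t)=\int_0^ts^{q-1}e^{-s}ds$, so that $t\phi''(t)=(q-1-t)\phi'(t)$. The term $-t$ will absorb the error in \eqref{varhyp}. The set
$$\Sigma=\Big\{\rho\ge0;\ \sum\phi(\rho_k)=\phi(1)\Big\}$$
is compact and meets every ray of non-negative sequences. On $\Sigma$ we have $\rho_k\le1$ and $1/e\le\|\rho\|_{\ell^q}^q\le e$. It is therefore enough to bound $S=\max_\Sigma\|x(\rho)\|$, and we may assume that $S>e$. Let $\rho$ be a maximizer. From now on $k$ runs over its support.

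By Lagrange's rule, $\Re\langle x_k,x(\rho)\rangle=\lambda\phi'(\rho_k)$ for some $\lambda$. The numbers $\mu_k=\lambda\rho_k\phi'(\rho_k)/S^2$ have sum $1$ and are proportional to $\rho_k^qe^{-\rho_k}$, so $\mu_k\asymp\rho_k^q$. Moreover $\mu_kS^2\le\rho_kS$, and hence $\mu_k<1/2$. If $h$ is real and $\sum\mu_kh_k=0$, then $h\rho$ is tangent to $\Sigma$, and the second order condition for a maximum reads
\begin{equation}\label{second}
\|x(h\rho)\|^2\le\lambda\sum\phi''(\rho_k)\rho_k^2h_k^2
=S^2\sum\mu_k(q-1-\rho_k)h_k^2 .
\end{equation}

Since all $\mu_k<1/2$, the function $\sum\mu_k\log(|k-z|^2/\Im z)$ tends to $+\infty$ at the boundary of the upper half-plane, including infinity. At a minimum point $z=\xi+iy$ (the conformal barycenter of $\mu$, cf.\ \cite{DE}) we have
\begin{equation}\label{bary}
\sum\mu_k\frac{k-\xi}{|k-z|^2}=0,\qquad\sum\mu_k\frac{2y^2}{|k-z|^2}=1 .
\end{equation}
These equations say that $\sum\mu_kb_z(k)=0$. The first gives $\xi\in\conv\Lambda$, and the second gives $y\le|k-\xi|$ for some $k$. Thus $z,\bar z\in\Omega$.

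Apply \eqref{second} to $h=\Re b_z$ and $h=\Im b_z$ and add. By the parallelogram law,
$$\tfrac12\big(\|x(b_z\rho)\|^2+\|x(b_{\bar z}\rho)\|^2\big)
\le S^2\Big(q-1-\sum\mu_k\rho_k\Big).$$
Together with \eqref{varhyp} this gives $\sum\mu_k\rho_k\lesssim(1+y)^{-1/q}S^{-1/2}$. On the other hand, H\"older's inequality in the second equation of \eqref{bary} gives
$$1\lesssim\Big(\sum\mu_k^{1+1/q}\Big)^{q/(q+1)}(1+y)^{1/(q+1)},$$
that is, $\sum\mu_k\rho_k\gtrsim(1+y)^{-1/q}$. Hence $S\lesssim1$.
\end{proof}

\section{Almost orthogonality}\label{orth}

In this section and the next, $P$ is one operator on a Hilbert space $\Hi$, with $N=1$. Define $M>1$ by
$$M^2=\frac{1+\gamma}{1-\gamma}.$$
It is classical that first order resolvent estimates correspond to bounds on M\"obius transforms, see \cite{Sh}. We need the exact constant.

\begin{lma}\label{blaschke}
If $\Re z\in I$ and $0<|\Im z|<\gamma\eta$, then $\|b_z(P)\|\le M$.
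\end{lma}

\begin{proof}
Let $z=\xi+iy$ and let $u$ be in the domain of $P$. Put $a=\|(P-\xi)u\|^2+y^2\|u\|^2$ and $h=2y\Im\langle Pu,u\rangle$. By \eqref{H},
$$\|(P-\xi\mp iy/\gamma)u\|^2\ge(1-\gamma^2)(y/\gamma)^2\|u\|^2 ,$$
which after expansion becomes $a\mp h/\gamma\ge0$. Thus $|h|\le\gamma a$, and
$$\|(P-\bar z)u\|^2=a+h\le M^2(a-h)=M^2\|(P-z)u\|^2.$$
\end{proof}

We write $S_2$ and $S_4$ for the Schatten classes.

\begin{prop}\label{lq}
For every packet,
\begin{align}
\Big\|\sum E_ku_k\Big\|&\lesssim\Big(\sum\|u_k\|^q\Big)^{1/q},
&q&=\frac2{1+\gamma},\label{vec}\\
\Big\|\sum E_kX_kE_k^*\Big\|_{S_2}&\lesssim\Big(\sum\|X_k\|_{S_2}^q\Big)^{1/q},
&q&=\frac2{1+\gamma^2}.\label{hs}
\end{align}
\end{prop}

\begin{proof}
We may assume that $|J|<\gamma\eta$. Let $z\in\Omega$ and $y=|\Im z|$. Then $b_z(Q)=b_{z/n}(P)$ and its inverse have norms at most $M$. Furthermore,
\begin{equation}\label{error}
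\|(b_z(Q)-b_z(k))\tilde E_k\|\lesssim\epsilon_k:=\frac{1+y}{(1+|k-z|)^2}.
\end{equation}
Indeed, if $|k-z|\le4r$, the left hand side is bounded and $\epsilon_k\gtrsim1$. Otherwise $b_z(x)-b_z(k)$ and each of its derivatives are $O(y|k-z|^{-2})$ for $|x-k|\le2r$, and we use \eqref{single}. Notice that $\|\epsilon\|_{\ell^t}\lesssim(1+y)^{1/t-1}$ for $t\ge1$.

For \eqref{vec}, let $x_k$ be $E_ku_k$ divided by its norm (or $0$). Let $\rho\ge0$ satisfy $S:=\|x(\rho)\|\ge\|\rho\|_{\ell^q}>0$, and put
$$\delta=(1+y)^{-1/q}\big(\|\rho\|_{\ell^q}/S\big)^{1/2}\le1.$$
By \eqref{error} and H\"older's inequality,
$$\|x(b_z\rho)-b_z(Q)x(\rho)\|\lesssim\sum\epsilon_k\rho_k
\lesssim(1+y)^{-1/q}\|\rho\|_{\ell^q}\le\delta S.$$
Thus $\|x(b_z\rho)\|^2\ge(M^{-2}-O(\delta))S^2$. Since $M^{-2}=q-1$, Lemma \ref{varlemma} applies, and $\rho_k=\|E_ku_k\|\lesssim\|u_k\|$ gives \eqref{vec}.

For \eqref{hs} we may assume that $X_k\ge0$. We work in the Hilbert space $S_2$ and let $x_k$ be $E_kX_kE_k^*$ divided by its norm (or $0$). Then $x_k=Y_kY_k^*$ with $Y_k\in S_4$ and $\tilde E_kY_k=Y_k$. Let $\rho$, $S$, $\delta$ be as before, with the new value of $q$. Introduce the row operator $Z=(\rho_k^{1/2}Y_k)_k\colon\Hi^\Lambda\to\Hi$, the unitary operator $U=\operatorname{diag}(b_z(k))$ on $\Hi^\Lambda$, and $G=Z^*Z$. Then $x(\rho)=ZZ^*$ and $x(b_z\rho)=ZUZ^*$, so
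$$S=\|Z\|_{S_4}^2=\|G\|_{S_2},\qquad\|x(b_z\rho)\|_{S_2}^2=\tr(GU^*GU).$$
For $F=ZU-b_z(Q)Z$ we get from \eqref{error} that
$$\|F\|_{S_4}^2=\|FF^*\|_{S_2}\lesssim\sum\epsilon_k^2\rho_k
\lesssim(1+y)^{-1-1/q}\|\rho\|_{\ell^q}\le\delta^2S.$$
Consequently $G'=(b_z(Q)Z)^*b_z(Q)Z$ satisfies $\|G'-U^*GU\|_{S_2}\lesssim\delta S$.

The operators $G'-M^{-2}G$ and $G-M^{-2}G'$ are both non-negative, so the trace of their product is non-negative:
$$(1+M^{-4})\tr(GG')\ge M^{-2}\big(\|G\|_{S_2}^2+\|G'\|_{S_2}^2\big).$$
It follows that
$$\|x(b_z\rho)\|_{S_2}^2\ge\Big(\frac{2M^2}{1+M^4}-O(\delta)\Big)S^2.$$
Here $2M^2/(1+M^4)=(1-\gamma^2)/(1+\gamma^2)=q-1$, and Lemma \ref{varlemma} gives \eqref{hs}.
\end{proof}

Applying \eqref{vec} to $P^*$, we get by duality
\begin{equation}\label{dual}
\Big(\sum\|E_ku\|^{q'}\Big)^{1/q'}\lesssim\|u\|,\qquad q'=\frac2{1-\gamma}.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thmA}(b),(c)]
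By \eqref{vec} and H\"older's inequality, or by \eqref{banach} if $N>1$,
$$\Big\|\sum E_ku_k\Big\|\lesssim n^{\max(\beta,1/p)-1/p}\|(u_k)\|_{\ell^p}.$$
Iteration gives \eqref{disc} in case (b).

If the operators $A_k$ commute with $\tilde E_k$, then $\sum E_kA_ku=\sum E_kA_k\tilde E_ku$. We combine \eqref{vec} and \eqref{dual}, where $1/q-1/q'=\gamma$, and obtain
\begin{equation}\label{comm}
\Big\|\sum E_kA_k\Big\|\lesssim\|(A_k)\|_{\ell^{1/\gamma}}
\lesssim n^{\max(\gamma,1/p)-1/p}\|(A_k)\|_{\ell^p}.
\end{equation}
For $N>1$ the last bound again follows from \eqref{banach}. Iteration gives \eqref{disc} in case (c). In both cases Lemma \ref{reduction} yields \eqref{besov}, and with $p=\infty$ it yields the bound for the order.
\end{proof}

\section{Constants close to one}\label{small}

We first state the case of \cite[Theorem 1.1]{JM} that we need. Let $\E_0,\E_1,\dots$ be the dyadic conditional expectations on an interval of length one, and let $\E_{-1}=0$. For a bounded function $F$ on this interval with values in the Hermitian $d\times d$ matrices, put
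$$\|F\|_{BMO}^2=\sup_{0\le i\le i'}\big\|\E_i\big((\E_{i'}F-\E_{i-1}F)^2\big)\big\|_\infty.$$
Then $(d^{-1}\int\tr|F|^q)^{1/q}\le c_*q\|F\|_{BMO}$ for $2<q<\infty$, with an absolute constant $c_*$. Summing the exponential series, we find an absolute constant $\epsilon_*>0$ such that
\begin{equation}\label{JN}
\|F\|_{BMO}\le\epsilon_*\quad\Longrightarrow\quad\int\tr e^{2F}dt\le2d .
\end{equation}
We choose $C_0>1$ so that $2e^4(M^2-1)\le\epsilon_*^2$ when $C\le C_0$.

For real $y\ne0$, let $R_y$ be convolution on $\R$ with $|y|e^{-yt}1_{\{yt>0\}}$. Thus $R_y=y(y+d/dt)^{-1}$. The operator $B_y=1-2R_y$ maps $u'+yu$ to $u'-yu$. It is unitary on $L^2$, and $B_y^*=B_{-y}$.

\begin{prop}\label{smallprop}
Let $C\le C_0$, and let $X_k\ge0$ be operators whose ranks add up to $d$, $1\le d<\infty$. Then, uniformly in $d$,
$$\Big\|\sum E_kX_kE_k^*\Big\|_{S_2}\lesssim(1+\log d)^{1/2}\Big(\sum\|X_k\|_{S_2}^2\Big)^{1/2}.$$
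\end{prop}

\begin{proof}
It suffices to prove the bound $d^{1/2}$ for orthogonal projections. In fact, if $\lambda_1\ge\dots\ge\lambda_d$ are the non-zero eigenvalues of $\bigoplus X_k$, the formula $X_k=\int_0^\infty1_{]t,\infty[}(X_k)dt$ then gives the bound $\sum\lambda_i(\sqrt i-\sqrt{i-1})$, and we apply the Cauchy--Schwarz inequality.

So let the $X_k$ be projections, let $V$ be the exterior orthogonal sum of their ranges, and define $Z\colon V\to\Hi$ by $Za=\sum E_ka_k$. We have to show that $\|Z\|_{S_4}^4\lesssim d$. Take $\chi\in C_0^\infty(I)$ equal to $1$ near $J$, and let $T_t$ be the function $\chi(x)e^{intx}$ of $P$. For large $n$ we have $T_tT_sZ=T_{t+s}Z$, and, cf.\ \eqref{single},
\begin{equation}\label{Tbounds}
\|T_tE_k\|\lesssim\langle t\rangle^\ell,\qquad\|T_t\|\lesssim\langle nt\rangle^\ell .
\end{equation}
Consider the matrix weight and its logarithm,
$$W(t)=1+(T_tZ)^*T_tZ,\qquad H(t)=\log W(t).$$

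\smallskip
\emph{Step 1.} We claim that there is $c>0$, independent of $n$ and $Z$, such that
\begin{equation}\label{weighted}
\|W^{1/2}B_yv\|_{L^2}\le M\|W^{1/2}v\|_{L^2},\qquad0<|y|\le cn,
\end{equation}
for all $v\in L^2(\R,V)$ with compact support. Write $v=u'+yu$, where $u$ decays exponentially, and put $h(t)=T_tZu(t)$. Since $h'=iQh+T_tZu'$, the Fourier transform of $T_tZ(u'\pm yu)$ is $-i(Q-\xi\pm iy)\hat h(\xi)$. Hence the Fourier transform of $T_tZB_yv$ is obtained from that of $T_tZv$ by applying $b_{\xi-iy}(Q)$.

If $\xi\in nI$ and $c<\gamma\eta$, this operator has norm at most $M$ by Lemma \ref{blaschke}. If $\xi\notin nI$, we use that the vectors in question are fixed by $\chi(P)$, and that $\|(b_{\xi-iy}(Q)-1)\chi(P)\|\lesssim|y|/n$. This norm is at most $M-1$ if $c$ is small. Now \eqref{weighted} follows from Plancherel's theorem and the unitarity of $B_y$.

\smallskip
\emph{Step 2.} We pass to $H$ by analytic conjugation, as in \cite{CRW}. The $L^2$-valued function $g(\zeta)=W^\zeta B_yW^{-\zeta}v$ is entire and bounded in vertical strips, since $W\ge1$ has polynomial growth. By \eqref{weighted} its norm is at most $M\|v\|$ for $\Re\zeta=1/2$. By duality the same holds for $\Re\zeta=-1/2$, and hence in the strip between. Parseval's formula on the circle $|\zeta|=1/2$ gives
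$$\|g(0)\|^2+\tfrac14\|g'(0)\|^2\le M^2\|v\|^2.$$
As $\|g(0)\|=\|v\|$ and $g'(0)=-2[H,R_y]v$, we get $\|[H,R_y]v\|^2\le(M^2-1)\|v\|^2$.

Let $0<y\le cn$, $\Delta=[t_0,t_0+1/y]$ and $\Delta'=\Delta-1/y$, and denote mean values by subscripts. For $v(s)=e^{y(t_0-s)}1_{\Delta'}(s)a$, with $a\in V$, we have
$$[H,R_y]v(t)=e^{y(t_0-t)}(H(t)-H_{\Delta'})a,\qquad t\in\Delta.$$
Therefore, in the sense of matrices,
\begin{equation}\label{bmo}
\big((H-H_\Delta)^2\big)_\Delta\le\big((H-H_{\Delta'})^2\big)_\Delta\le e^4(M^2-1).
\end{equation}

\smallskip
\emph{Step 3.} We work on $[l,l+1]$, $l\in\Z$. Let $i_0$ be the largest integer with $2^{i_0}\le cn$, and put $F=\E_{i_0}H-\E_0H$. By \eqref{bmo} and the convexity of the square, $\|F\|_{BMO}^2\le2e^4(M^2-1)$, where the factor $2$ comes from passing to the parent interval. Thus \eqref{JN} applies to $F$.

It remains to compare $H$ with $F$. By \eqref{Tbounds}, $W(t)\lesssim W(s)$ when $|t-s|\le2^{-i_0}$. Since the logarithm is operator monotone, $H\le\E_{i_0}H+O(1)$. Next, let $\varphi$ be a Schwartz function with $|\varphi|\ge1$ on $[0,1]$ and $\hat\varphi$ supported in $[-1,1]$. The Fourier transform of $\varphi(t-l)T_tE_ka_k$ is supported in $[k-r-1,k+r+1]$, and these intervals have bounded overlap. By Plancherel's theorem and \eqref{Tbounds},
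$$\int_l^{l+1}\|T_tZa\|^2dt\lesssim\langle l\rangle^{2\ell}\sum\|a_k\|^2 .$$
So $\E_0W\le\lambda$ for a number $\lambda\lesssim\langle l\rangle^{2\ell}$, and from $H\le\log\lambda+W/\lambda$ we get $\E_0H\le\log\lambda+1$. Altogether $H\le F+2\ell\log\langle l\rangle+O(1)$. Since $A\mapsto\tr e^A$ is increasing, \eqref{JN} gives
$$\int_l^{l+1}\|T_tZ\|_{S_4}^4dt\le\int_l^{l+1}\tr e^{2H}dt\lesssim\langle l\rangle^{4\ell}d .$$

Finally, let $\vartheta$ be the Fourier transform of $\tilde\psi/2\pi$. Then $E_k=\int\vartheta(t)e^{-itk}T_tE_k\,dt$. The operator $\operatorname{diag}(e^{-itk})$ is unitary on $V$, and $\vartheta$ decreases rapidly, so
$$\|Z\|_{S_4}\le\int|\vartheta(t)|\,\|T_tZ\|_{S_4}dt\lesssim d^{1/4}.$$
\end{proof}

\section{Non-commuting operators}\label{noncomm}

We now prove the upper bound in Theorem \ref{thmB}. In this section $\lessapprox$ means $\lesssim$ up to a power of $\log n$, and $X$, $X_k$ denote non-negative operators of rank $O(n^m)$. For an operator with $N=1$, \eqref{hs} and H\"older's inequality, or Proposition \ref{smallprop} if $C\le C_0$, give
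\begin{equation}\label{synth}
\Big\|\sum E_kX_kE_k^*\Big\|_{S_2}\lessapprox n^{\sigma-1/2}\Big(\sum\|X_k\|_{S_2}^2\Big)^{1/2}.
\end{equation}
Take $X_k=E_kXE_k^*$. Then $\sum\|X_k\|_{S_2}^2=\tr(X\sum E_k^*X_kE_k)$, so \eqref{synth} for $P^*$ shows that $(\sum\|X_k\|_{S_2}^2)^{1/2}\lessapprox n^{\sigma-1/2}\|X\|_{S_2}$. Since $X_k=\tilde E_kX_k\tilde E_k^*$, a second application of \eqref{synth} yields
\begin{equation}\label{Phi}
\|\Phi(X)\|_{S_2}\lessapprox n^{2\sigma-1}\|X\|_{S_2},\qquad\Phi(X)=\sum E_kXE_k^*.
\end{equation}

\begin{prop}\label{chain}
Let $N_1=\dots=N_m=1$, let $E^j$ be packets at the same scale $n$, and let $A_j$ be operators and $u,v$ vectors, all of norm at most $1$. Then
$$\sum_k\big|\langle E^1_{k_1}A_1E^2_{k_2}\cdots A_{m-1}E^m_{k_m}u,v\rangle\big|\lessapprox n^\kappa,$$
where $\kappa=\frac12(\gamma_1+\gamma_m)+\frac12\sum_{j=1}^{m-1}(\sigma_j+\sigma_{j+1})$.
\end{prop}

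\begin{proof}
For $m=1$ this is \eqref{comm} with scalar coefficients and $p=\infty$. Let $m\ge2$. Write $E^m_ku=\lambda_ku_k$ and $(E^1_k)^*v=\lambda'_kv_k$, where $\lambda_k,\lambda_k'$ are the norms and $u_k,v_k$ are unit vectors, or zero if the norm vanishes. By \eqref{dual},
$$\sum\lambda_k^2\lesssim n^{\gamma_m},\qquad\sum(\lambda_k')^2\lesssim n^{\gamma_1}.$$
Put $X=\sum\langle\cdot,u_k\rangle u_k$ and $X'=\sum\langle\cdot,v_k\rangle v_k$. By \eqref{synth} for the packets $\tilde E^m$ and $(\tilde E^1)^*$, we have $\|X\|_{S_2}\lessapprox n^{\sigma_m}$ and $\|X'\|_{S_2}\lessapprox n^{\sigma_1}$.

By the Cauchy--Schwarz inequality, the square of the sum to be estimated is
$$\lesssim n^{m-2+\gamma_1+\gamma_m}
\sum_k\big|\langle A_1E^2_{k_2}\cdots E^{m-1}_{k_{m-1}}A_{m-1}u_{k_m},v_{k_1}\rangle\big|^2 .$$
The last sum equals $\tr(X'Y_1)$, where $Y_{m-1}=A_{m-1}XA_{m-1}^*$ and $Y_{j-1}=A_{j-1}\Phi_j(Y_j)A_{j-1}^*$ for $1<j<m$. By \eqref{Phi},
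$$\tr(X'Y_1)\lessapprox n^{\sigma_1+\sigma_m}\prod_{1<j<m}n^{2\sigma_j-1}.$$
The exponents add up to $2\kappa$.
\end{proof}

By Lemma \ref{reduction}, this proves the upper bound in \eqref{twosided}. If operators with $N>1$ are inserted, we fix their indices and absorb their packet elements into the $A_j$, $u$ and $v$. By \eqref{single} each of them contributes a factor $n^{N-1}$, and the summation over its index a factor $n$. This adds $N$ to the bound.

\section{Some examples}\label{examples}

We say that an exponent $\kappa$ is \emph{realized} if for every large integer $n$ there are a tuple $P^{(n)}$ and a function $f_n$ as follows. The operators are uniformly bounded, have real spectra, and satisfy \eqref{H} for all $\Re z\in\R$, with a common $\eta$. The $f_n$ are supported in a fixed compact set, and
$$\sup\|\partial^\alpha f_n\|=O(n^{|\alpha|})\ \text{ for all }\alpha,\qquad\|f_n(P^{(n)})\|\gtrsim n^\kappa.$$
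Replacing $P_j$ by $x_j+\delta P_j$, with $x_j\in I_j$ and $\delta>0$ small, we can move the supports into $\prod I_j$. This multiplies the constant in \eqref{H} by $\delta^{N_j-1}$, so its value is irrelevant when $N_j>1$.

The $\ell^2$-direct sum of the $P^{(n)}$ satisfies our hypotheses, and its calculus has order at least $\kappa$. Realized exponents add when two tuples are made to act on the two factors of a tensor product and are merged in any order, since $f_n\otimes f_n'$ then gives $f_n(P^{(n)})\otimes f_n'(P'^{(n)})$. We use the Hilbert tensor product for Hilbert spaces and the projective one otherwise.

We begin with a weight that has both a zero and a pole, and for which the resolvent constant is under precise control.

\begin{lma}\label{weight}
Let $0<a<\gamma=\sqrt{1-C^{-2}}$. If $\delta>0$ is small enough and
$$w(t)=\frac{1+\delta|t-1|^{-a}}{1+\delta|t|^{-a}},$$
then $R_y$ has norm at most $C$ on $L^2(\R,w\,dt)$ for all real $y\ne0$.
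\end{lma}

\begin{proof}
Consider first the weight $|t|^{-a}$. The squared norm of a Schwartz function $u$ is a constant times
$$\iint|\xi-\xi'|^{a-1}\hat u(\xi)\overline{\hat u(\xi')}\,d\xi\,d\xi'.$$
In the variable $\zeta=(i\xi-y)/(i\xi+y)$ this becomes the form with kernel $|\zeta-\zeta'|^{a-1}$ on the unit circle, applied to $\hat u$ times a fixed positive function, and $B_y$ becomes multiplication by $\zeta$. The Fourier coefficients $c_l$ of $|1-\zeta|^{a-1}$ are positive and even in $l$, and
$$\frac{c_{l+1}}{c_l}=\frac{2l+1-a}{2l+1+a},\qquad l\ge0.$$
So $B_y$ is a weighted shift (of the complementary series, cf.\ \cite{BM}), with $\|B_y\|^2\le(1+a)/(1-a)$. Applied to $u'+yu$ this gives $2|y\Re\langle u',u\rangle|\le a(\|u'\|^2+y^2\|u\|^2)$ for all real $y$. Replacing $y$ by $ay$ we obtain
\begin{equation}\label{hardy}
y^2\|u\|^2\le C_a^2\|u'+yu\|^2,\qquad C_a=(1-a^2)^{-1/2}<C.
\end{equation}
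This is equivalent to $\|R_y\|\le C_a$. It also holds for the weight $1$, hence by addition for $w_1=1+\delta|t|^{-a}$, and by duality for $1/w_1$.

Choose smooth real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, supported in $t\le2/3$ and $t\ge1/3$ respectively. On these sets we have
$$1\le ww_1\le1+3\delta\qquad\text{and}\qquad1\le w_1(\cdot-1)/w\le1+3\delta,$$
respectively. We apply \eqref{hardy} to $\chi_1u$ and $\chi_2u$ and add. Since $\chi_1\chi_1'+\chi_2\chi_2'=0$, we get in the norm of $L^2(w)$
$$y^2\|u\|^2\le(1+3\delta)C_a^2\big(\|u'+yu\|^2+K\|u\|^2\big),$$
with an absolute constant $K$. Hence there is $y_0$ such that $\|R_y\|\le C$ for $|y|\ge y_0$ and all sufficiently small $\delta$.

For $|y|\le y_0$ we use $|R_yu|^2\le R_y(1/w)\,R_y(|u|^2w)$, together with $1/w\le w_1$ and $w\le w_1(\cdot-1)$. This gives
$$\|R_y\|^2\le\sup R_y(1/w)\cdot\sup R_{-y}w\le(1+K_a\delta y_0^a)^2,$$
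where $K_a$ depends only on $a$. For small $\delta$ this is at most $C^2$.
\end{proof}

Fix $\chi\in C_0^\infty(]-2,2[)$ with $\chi\ge0$ and $\chi=1$ on $[-\frac32,\frac32]$, and fix $\tilde\chi\in C_0^\infty(\R)$ equal to $1$ near $[-2,2]$. Fix also $\psi\in C_0^\infty(]-\frac1{10},\frac1{10}[)$ with $\psi\ge0$ and $\psi(0)=1$. Put $g_n(x)=\tilde\chi(x)e^{-inx}$.

\begin{ex}[One operator with $N=1$]\label{ex1}
Let $a$ and $w$ be as in Lemma \ref{weight}. The multiplier $(z-D)^{-1}$ is convolution with a kernel whose modulus is the kernel of $R_y/|y|$, $y=\Im z$. So $D$ is a closed operator on $L^2(w)$ with $\|(z-D)^{-1}\|\le C/|\Im z|$, and its calculus acts on Schwartz functions by Fourier multipliers. Let $P$ be the restriction of $D/n$ to the closure of the Schwartz functions with Fourier transform supported in $[-2n,2n]$. It satisfies the same resolvent estimate. It is bounded uniformly in $n$, since it agrees there with the function $x\tilde\chi(x)$ of $D/n$.

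Define $u$ by $\hat u(\xi)=\chi(\xi/n)$. This is a bump of height $\asymp n$ and width $1/n$ at the origin, with rapidly decreasing tails, so
\begin{equation}\label{dip}
\|u\|^2\lesssim n^{1-a},\qquad\|u(\cdot-1)\|^2\gtrsim n^{1+a}.
\end{equation}
Since $g_n(P)u=u(\cdot-1)$, every $a<\gamma$ is realized by scalar functions.

Next let $\hat\varphi=\psi$. For $1\le k\le n$,
$$v_k:=\psi(nP-k)u=e^{ikt}\varphi(t),$$
and $\|v_k\|$ does not depend on $k$ or $n$. The function $f_n(x)=\sum_1^n\psi(nx-k)v_k$ satisfies $\langle f_n(P^*),u\rangle=\sum\|v_k\|^2\asymp n$. By \eqref{dip}, the exponent $(1+a)/2$ is realized by vector-valued functions.
\end{ex}

\begin{ex}[A non-commuting tuple]\label{ex2}
Let $m\ge2$ and all $N_j=1$. We keep the notation of Example \ref{ex1}. On $[2,2+2\pi]$ both $w$ and $\Re\varphi$ are bounded below by positive constants. By Bessel's inequality,
$$Av=\Big(\frac1{2\pi}\int_2^{2+2\pi}\frac{v(t)}{\varphi(t)}e^{-ikt}dt\Big)_{k=1}^n$$
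defines a uniformly bounded operator into $\C^n$, and it maps $v_k$ to the $k$th basis vector.

Let $(P,u,A)$ be constructed with some $a<\gamma_m$, and $(P',u',A')$ with some $a'<\gamma_1$. Take $P_m=P$, $P_1=(P')^*$, and $P_j=\operatorname{diag}(k/n)_{k=1}^n$ for $1<j<m$. Let $E^j_k=\psi(nP_j-k)$, and let $\mathcal F$ be the unitary Fourier matrix of size $n$. For all $k\in\{1,\dots,n\}^m$,
$$\big|\langle E^1_{k_1}(A')^*\mathcal FE^2_{k_2}\mathcal F\cdots\mathcal FAE^m_{k_m}u,u'\rangle\big|=n^{-(m-1)/2},$$
where $\mathcal F$ occurs $m-1$ times. The sum over $k$ is $n^{(m+1)/2}$, while $\|u\|\|u'\|\lesssim n^{1-(a+a')/2}$.

To remove the operators standing between the $E^j$, extend everything by zero to the direct sum of the $m$ spaces. Each of these $m-1$ operators is a linear combination of four unitary operators, with bounded coefficients. We may therefore replace them by unitary operators $U_1,\dots,U_{m-1}$, losing only a constant factor in the sum of absolute values. Replacing $P_j$ by its conjugate under $U_1\cdots U_{j-1}$, and $u$ by $U_1\cdots U_{m-1}u$, we make the $U_j$ disappear. Finally we take
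$$f_n(x)=\sum_kc_k\prod_j\psi(nx_j-k_j)$$
with suitable $|c_k|=1$. This realizes the exponent $(m-1+a+a')/2$ by scalar functions.
\end{ex}

\begin{ex}[One operator with $N>1$]\label{ex3}
Let $v(t)=(1+|t|)^N$ and $w_n=v/v(\cdot-n)$. For every interval $\Delta$ with $|\Delta|\ge1$,
$$\sup_\Delta v\cdot\int_\Delta v^{-1}\lesssim|\Delta|^N.$$
This follows from the integrability of $1/v$ if $\Delta$ is within distance $|\Delta|$ of the origin, and otherwise from $\sup_\Delta v\le2^N\inf_\Delta v$. Using it for $v$ and $v(\cdot-n)$, we get $\int_\Delta w_n\int_\Delta w_n^{-1}\lesssim|\Delta|^{2N}$, uniformly in $n$.

Let $0<|y|\le1$ and divide $\R$ into consecutive intervals of length $1/|y|$. On $L^2(w_n)$, the block of the kernel $e^{-|y||t-s|}$ between the intervals numbered $i$ and $i'$ then has norm $\lesssim e^{-|i-i'|}((1+|i-i'|)/|y|)^N$. Summing, we find $\|(z-D)^{-1}\|\lesssim|\Im z|^{-N}$ for $|\Im z|\le1$.

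Let $P$ be the restriction of $D$ to the closure in $L^2(w_n)$ of the Schwartz functions with Fourier transform supported in $[-2,2]$, and let $\hat u=\chi$. Then $\|u\|^2\lesssim n^{-N}$ and $\|g_n(P)u\|^2=\|u(\cdot-n)\|^2\gtrsim n^N$. So $N$ is realized on Hilbert space by scalar functions, and hence also by vector-valued ones.
\end{ex}

\begin{ex}[A Banach space operator with $N=1$]\label{ex4}
Let $P$ be multiplication by $x$ on $W^{1,1}(0,1)$, with the norm $\|u\|_{L^\infty}+\delta\|u'\|_{L^1}$. Then $\|(z-P)^{-1}\|\le(1+\pi\delta)/|\Im z|$ and $\|g_n(P)1\|\ge\delta n$. Thus the exponent $1$ is realized for every $C>1$.
\end{ex}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
By Examples \ref{ex1}, \ref{ex3} and \ref{ex4}, in each of the three cases every exponent below $\kappa_j$ is realized by a single operator. Tensor products give commuting tuples that realize every exponent below $\sum\kappa_j$. This proves the statement about the order.

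To see that $s_j\ge\max(\kappa_j,1/p)$ is necessary, let the operators $P_i$, $i\ne j$, be scalars in $I_i$. This reduces the question to $m=1$. Then $\|f_n\|_{s,p}\lesssim n^s$, so \eqref{besov} forces $s\ge\kappa$ for every realized $\kappa$. Finally, for the scalar operator $P=x_0\in I$ and $f=\psi(n(\cdot-x_0))$ we have $f(P)=1$ and $\|f\|_{s,p}\lesssim n^{s-1/p}$, so $s\ge1/p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
Cut the sequence $1,\dots,m$ between $j$ and $j+1$ whenever $\gamma_j+\gamma_{j+1}>1$. By Example \ref{ex2}, or by Example \ref{ex1} if $i=i'$, a resulting block $i,\dots,i'$ realizes every exponent below $(i'-i+\gamma_i+\gamma_{i'})/2$. The sum of these numbers over all blocks is
$$\frac{\gamma_1+\gamma_m}2+\frac12\sum_{j=1}^{m-1}\max(1,\gamma_j+\gamma_{j+1}),$$
so the tensor product of the blocks gives the lower bound in \eqref{twosided}. Each inserted operator with $N>1$ adds $N$, by a further tensor product with Example \ref{ex3}.
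\end{proof}

\end{document}
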